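# A Short Proof that Interference Focusing Achieves Pre-Log One on Multiuser Optical Fiber Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—Ghozlan and Kramer showed that interference focusing gives every user the optimal high-power pre-log of 1 in two models of wavelength-division multiplexing (WDM), one without and one with group velocity mismatch (GVM). A short, elementary proof is presented. The squared modulus of a Gaussian integer is an integer, so square quadrature amplitude modulation (QAM) satisfies the focusing constraint and can be detected by rounding. Without GVM, this gives rates within a constant of capacity. With GVM, the receiver rounds its filter outputs and adds them. This receiver need not know which filter carries the signal, which closes a gap in the original argument.

**Index Terms**—Optical fiber, cross-phase modulation, group velocity mismatch, interference channel, Gaussian integers.

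## I. Introduction

WDM lets many users share one optical fiber, but Kerr nonlinearity couples their signals. The intensity of each signal shifts its own phase, which is called self-phase modulation (SPM). It also shifts the phases of the other signals, which is called cross-phase modulation (XPM). More launch power therefore brings more interference, and a basic question is whether all rates can still grow like the logarithm of the power.

### A. Capacity Estimates

Essiambre et al. [1] survey fiber capacity and compute achievable rates by simulation. The present paper belongs to the line of work that analyzes simplified models.

Ghozlan and Kramer [2]–[4] treat WDM as an interference channel and introduce *interference focusing*: symbol energies are restricted so that all XPM phases are multiples of $2\pi$. Their central result is that this restriction costs nothing in pre-log [4, Thm. 5], and that pre-log 1 remains achievable and optimal with GVM [4, Secs. IV-D and IV-E]. Their inputs are rings with uniform phase. The phase is analyzed with a Bessel function bound and the logarithmic moment of a Rician variable, which is evaluated through a hypergeometric series. The amplitude is analyzed with bounds on the Marcum Q-function.

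Keykhosravi et al. [5] study symbol error rates of several receivers for a related two-user channel. Ramachandran et al. [6] and Ramachandran [7] bound the capacity regions of perturbative WDM models. We know of no later work that simplifies the proof in [4].

Ozarow and Wyner [8] bound the rate of equally spaced inputs on a Gaussian channel, in one version by Fano's inequality. Dytso et al. [9] extend these bounds and apply them to interference channels. Bresler and Tse [10] and Anand and Kumar [11] compare Gaussian and deterministic networks by paying for the entropy of the integer part of the noise. We use both the Fano and the integer-part techniques.

### B. Contributions and Organization

We reprove the pre-log-one results of [4], for any number of users and with no rate result of [2]–[4] as an ingredient. The models, the focusing constraint, the filter bank and the genie-aided outer bound are due to Ghozlan and Kramer. Our contribution consists of two observations.

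- A scaled square QAM constellation already lies on the permitted rings. Amplitude and phase need no separate analysis, and no special functions appear.
- Rounding sets the filter outputs that contain only noise to zero with high probability. The sum of the rounded outputs is then the transmitted symbol.

Sec. II states the assumptions. Sec. III treats zero GVM. Sec. IV treats non-zero GVM and gives the outer bound for both models. Sec. V compares the argument with [4], and Sec. VI concludes.

### C. Notation

Logarithms are natural, $\mathbb N=\{1,2,\dots\}$, and $\mathbb Z[i]$ is the set of Gaussian integers. A circularly symmetric Gaussian variable $Z\sim\mathcal{CN}(0,N)$ satisfies

$$\Pr[|Z|\ge t]=e^{-t^2/N},\qquad t\ge0. \tag{1}$$

Let $Q(z)=\lfloor \operatorname{Re}z+\tfrac12\rfloor+i\lfloor \operatorname{Im}z+\tfrac12\rfloor$ be a Gaussian integer nearest to $z$. Then

$$Q(s+z)=s+Q(z)\ \text{ for } s\in\mathbb Z[i],\qquad |Q(z)|\le 2|z|. \tag{2}$$

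The inequality holds because $Q(z)$ is at least as close to $z$ as $0$ is. In particular, $Q(z)=0$ if $|z|<1/2$.

## II. Fiber Models

The discrete-time models of [4] describe a single span with noise added at the receivers. They neglect four-wave mixing and dispersion within each WDM band. We take these models, stated in (6) and (8) below, as the definitions of the channels.

There are $K$ users with independent inputs $X_k^n=(X_k[1],\dots,X_k[n])$ satisfying

$$\frac1n\sum_{j=1}^n\mathbb E|X_k[j]|^2\le P. \tag{3}$$

All noise samples are independent $\mathcal{CN}(0,N)$ variables, independent of the inputs. The known real coefficients $h_{kk}$ describe SPM, and the $h_{k\ell}$ with $\ell\ne k$ describe XPM.

The rate of user $k$ is $R_k=\liminf_{n\to\infty}\frac1n I(X_k^n;\mathbf Y_k^n)$, where $\mathbf Y_k^n$ is the output at receiver $k$. The *high-power pre-log* is the limit of $R_k/\log(P/N)$ as $P\to\infty$ with $N$ fixed. All our bounds hold for every $n$.

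For achievability, we assume that there are numbers $p_1,\dots,p_K>0$ with

$$h_{k\ell}\,p_\ell\in2\pi\mathbb Z\qquad\text{for all } k\ne\ell. \tag{4}$$

This covers every case treated in [4]. For two users with arbitrary real coefficients, each $p_\ell$ faces only one condition, which can always be met. For rational XPM coefficients, take $p_\ell$ to be $2\pi$ times a common denominator.

*Interference focusing* means that user $\ell$ sends only symbols with $|X_\ell[j]|^2\in p_\ell\mathbb N$. Our symbols come from the following constellation. Given a spacing $d$ with $d^2\in p\mathbb N$, set

$$m=\left\lfloor \frac{\sqrt{P/2}}{d}\right\rfloor,\qquad \mathcal S_m=\{a+ib:\ a,b\in\{1,\dots,m\}\}. \tag{5}$$

For $s=a+ib\in\mathcal S_m$, the energy $|ds|^2=d^2(a^2+b^2)$ lies in $p\mathbb N$ and is at most $2m^2d^2\le P$. Thus the $m^2$ points $ds$ satisfy both the focusing constraint and the power constraint, and so does any rotation of each point.

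## III. Zero Group Velocity Mismatch

### A. Discrete-Time Model

Without GVM the channel is memoryless:

$$Y_k=X_k\exp\Big(i\sum_{\ell=1}^K h_{k\ell}|X_\ell|^2\Big)+Z_k. \tag{6}$$

### B. Interference Focusing

We first prove [4, Thm. 5] in a sharper form, with a peak constraint and a bounded gap to capacity.

**Theorem 1 (Multi-Ring Modulation).** *Fix $p,N>0$, and let $Y=X+Z$ with $Z\sim\mathcal{CN}(0,N)$ independent of $X$. For every $P\ge2p$ there is an input with $|X|^2\in p\mathbb N$ and $|X|^2\le P$ such that*

$$I(X;Y)\ge\log(P/N)-C,$$

*where $C<\infty$ depends only on $p/N$.*

**Proof.** Take $d=\sqrt p$ in (5), so that $m^2\ge P/(8p)$. Let $X=dS$ with $S$ uniform on $\mathcal S_m$, and let $W=Q(Z/d)$. By (2), $S=Q(Y/d)-W$. Hence $H(S|Y)\le H(W)$ and

$$I(X;Y)\ge\log m^2-H(W)\ge\log\frac PN-\log\frac{8p}{N}-H(W). \tag{7}$$

The law of $W$ depends only on $p/N$. Its entropy is finite, because (1) and (2) give $\Pr[W=w]\le e^{-p|w|^2/(4N)}$, and $-q\log q\le\sqrt q$ then gives

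$$H(W)\le\sum_{w\in\mathbb Z[i]}e^{-p|w|^2/(8N)}<\infty.\qquad\blacksquare$$

**Corollary 2.** *Under (4), interference focusing achieves $R_k\ge\log(P/N)-O(1)$ for all users of the channel (6) simultaneously.*

**Proof.** User $k$ draws $X_k'$ as in Theorem 1 with $p=p_k$, independently at each time, and sends $X_k=X_k'e^{-ih_{kk}|X_k'|^2}$. This rotation is invertible, preserves the modulus and cancels SPM. All XPM phases lie in $2\pi\mathbb Z$ by (4). Thus $Y_k=X_k'+Z_k$, and Theorem 1 applies. $\blacksquare$

## IV. Non-Zero Group Velocity Mismatch

### A. Discrete-Time Model

With GVM, the signals of users $k$ and $\ell$ slide past each other by $M_{k\ell}=M_{\ell k}\in\mathbb N$ symbols. Put $\tau_{k\ell}=M_{k\ell}$ for $\ell<k$ and $\tau_{k\ell}=0$ for $\ell>k$. Symbols with time indices outside $\{1,\dots,n\}$ are zero.

Receiver $k$ chooses a bank of filters indexed by a set $\mathcal F_k\subseteq\mathbb Z$. Its output $\mathbf Y_k[j]$ has the components

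$$Y_{k,f}[j]=X_k[j]\,e^{ih_{kk}|X_k[j]|^2+i\Psi_k[j]}\,u_f(V_k[j])+Z_{k,f}[j],\qquad f\in\mathcal F_k, \tag{8}$$

where

$$\begin{aligned}
\Psi_k[j]&=\sum_{\ell\ne k}h_{k\ell}\sum_{r=1}^{M_{k\ell}}|X_\ell[j+\tau_{k\ell}-r]|^2,\\
V_k[j]&=\frac1{2\pi}\sum_{\ell\ne k}h_{k\ell}\Big(|X_\ell[j+\tau_{k\ell}]|^2-|X_\ell[j+\tau_{k\ell}-M_{k\ell}]|^2\Big),\\
u_f(v)&=\int_0^1e^{2\pi i(v-f)\theta}\,d\theta .
\end{aligned}$$

For $K=3$ this is the model of [4, Sec. IV-B]. XPM causes a phase shift $\Psi_k[j]$ and a frequency shift $V_k[j]$, and the filters compute Fourier coefficients. The variable $\theta$ is the elapsed fraction of the energy of the time-limited pulse.

### B. Interference Focusing

The following proof does not depend on Sec. III.

**Theorem 3.** *Assume (4) and fix $N>0$. For all large $P$ there are finite filter banks and i.i.d. interference-focusing inputs with $|X_k[j]|^2\le P$ such that, for every $k$ and $n$,*

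$$\frac1nI(X_k^n;\mathbf Y_k^n)\ge\log P-2\log\log P-O(1).$$

*The $O(1)$ term is bounded uniformly in $P$ and $n$.*

**Proof.** User $k$ takes $d_k=\lceil\log P\rceil\sqrt{p_k}$ in (5), with corresponding size $m_k$. It draws $S_k[j]$ i.i.d. uniformly from $\mathcal S_{m_k}$ and sends

$$X_k[j]=d_kS_k[j]\,e^{-ih_{kk}|d_kS_k[j]|^2},$$

which is a one-to-one function of $S_k[j]$.

Fix a receiver $k$, put $c=\sum_{\ell\ne k}|h_{k\ell}|/(2\pi)$, and drop the index $k$. By (4), $\Psi[j]\in2\pi\mathbb Z$ and $V[j]\in\mathbb Z$. Since all energies lie in $[0,P]$, we have $|V[j]|\le cP$. Choose $\mathcal F=\{f\in\mathbb Z:|f|\le cP\}$. For integer $v$ we have $u_f(v)=1\{f=v\}$, so (8) becomes

$$Y_f[j]=d\,S[j]\,1\{f=V[j]\}+Z_f[j].$$

The receiver rounds and adds. By (2), its estimate is

$$\hat S[j]:=\sum_{f\in\mathcal F}Q\big(Y_f[j]/d\big)=S[j]+\sum_{f\in\mathcal F}Q\big(Z_f[j]/d\big). \tag{9}$$

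The estimate is correct unless $|Z_f[j]|\ge d/2$ for some $f$. By (1) and the union bound,

$$\Pr\big[\hat S[j]\ne S[j]\big]\le\varepsilon:=(2cP+1)\,e^{-p(\log P)^2/(4N)}.$$

Fano's inequality gives $H(S[j]\,|\,\hat S[j])\le\log2+\varepsilon\log m^2$. Therefore

$$\frac1nI(X^n;\mathbf Y^n)\ge\log m^2-\frac1n\sum_{j=1}^nH\big(S[j]\,\big|\,\hat S[j]\big)\ge(1-\varepsilon)\log m^2-\log2 .$$

Finally, $\log m^2=\log P-2\log\log P+O(1)$ by (5), and $\varepsilon$ decays faster than every power of $P$. $\blacksquare$

### C. Outer Bound

**Theorem 4.** *For either model, any real coefficients, any filter banks and any independent inputs satisfying (3),*

$$\frac1nI(X_k^n;\mathbf Y_k^n)\le\log(1+P/N).$$

**Proof.** It suffices to treat finite banks, since mutual information is the supremum over finite sub-banks. Give receiver $k$ the inputs $T$ of all other users, and drop the index $k$. By independence, $I(X^n;\mathbf Y^n)\le I(X^n;\mathbf Y^n|T)$. Given $T$, both models have the form

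$$\mathbf Y[j]=X[j]e^{ih_{kk}|X[j]|^2}\,\mathbf g[j]+\mathbf Z[j]$$

with known $\mathbf g[j]$. In (6), $\mathbf g[j]$ is a scalar of modulus 1. In (8), its entries are Fourier coefficients of a function of modulus 1 on $[0,1]$, so $\|\mathbf g[j]\|\le1$ by Bessel's inequality.

A unitary change of coordinates moves $\mathbf g[j]$ to the first axis and preserves the law of the noise. The other coordinates then contain only independent noise. What remains is a scalar Gaussian channel with average input power at most $P$, whose capacity is $\log(1+P/N)$. $\blacksquare$

The bank $\mathcal F_k=\mathbb Z$ captures the entire signal by Parseval's identity, so the bound also covers a receiver that observes the waveform.

Corollary 2 and Theorems 3 and 4 show that, under (4), **interference focusing achieves the high-power pre-log tuple $(1,\dots,1)$ in both models, and no scheme gives any user more.**

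## V. Discussion

*Comparison with the original proof.* The bound (7) replaces the one-ring theorem, the amplitude–phase decomposition and Appendices A–C of [4]. The identity (9) replaces the passage from the filter bank to a scalar channel.

That passage has a gap. In [4, Sec. IV-D and Appendix E], as in [3], it is asserted that $I(X;\mathbf Y)\ge I(X;Y_V)$, where $Y_V$ is the output of the filter that carries the signal. However, $V$ depends on the other users' data, so $Y_V$ is not a function of $\mathbf Y$. Since $X$ and $V$ are independent, the correct relation is

$$I(X;Y_V)=I(X;\mathbf Y|V)=I(X;\mathbf Y)+I(X;V|\mathbf Y),$$

and the last term is positive in general. The receiver (9) never uses $V$, and Theorem 3 confirms the conclusion of [4].

*Coding.* The channel (9) from $S[j]$ to $\hat S[j]$ is memoryless, and its law is the same for all codewords that the other users form from their constellations. Ordinary point-to-point codes therefore achieve the rates of Theorem 3. Even the uncoded symbol error probability tends to zero as $P\to\infty$.

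*Unequal powers.* Corollary 2 and Theorem 4 hold with a separate power $P_k$ for each user. In Theorem 3, use $P=\max_kP_k$ to define $d_k$ and $\mathcal F_k$, and use $P_k$ to define $m_k$. The same proof gives $R_k\ge\log P_k-2\log\log P-O(1)$ whenever $\log\log P=o(\log P_k)$ for every $k$. All users then have pre-log 1. This includes the regime $P_2=P_1^\beta$, $\beta>0$, considered in [3].

## VI. Conclusion

Square QAM satisfies the interference focusing constraint, and rounding recovers its symbols with or without GVM. These facts reduce the pre-log-one theorem of Ghozlan and Kramer to a Gaussian tail bound and basic entropy inequalities. The argument does not address two questions left open in [4]: coefficients that violate (4), and the pre-log at fixed power with vanishing noise.
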